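\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ins}{\,\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nb}{\bar\nabla}
\newcommand{\db}{\bar\delta}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\NK}{\mathcal{NK}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\scal}{\mathrm{scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
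\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Casimir Operator and Nearly K\"ahler Deformations]{The Casimir Operator and Deformations of Homogeneous Nearly K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu and Semmelmann proved that the homogeneous nearly K\"ahler structures on $S^3\times S^3$ and $\CP^3$ are infinitesimally rigid, and that the infinitesimal deformations of the flag manifold $F(1,2)=\SU_3/T^2$ form a copy of $\su_3$. We give a short proof of this theorem. Cartan's formula for the Lie derivative replaces the Laplace operator by the Casimir operator, and the deformation equations then reduce to the vanishing of a single $3\times 3$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

Strict nearly K\"ahler manifolds of dimension $6$, studied by A.~Gray \cite{gray}, are Einstein manifolds with an $\SU_3$ structure whose cones have holonomy in $G_2$. The classical examples are the 3-symmetric spaces $S^6$, $S^3\times S^3$, $\CP^3$ and $F(1,2)$ of Wolf and Gray \cite{wg}. By a theorem of J.-B.~Butruille \cite{but}, there are no other simply connected homogeneous ones.

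Moroianu, Nagy and Semmelmann \cite{mns} identified the space $\NK$ of infinitesimal deformations of a compact nearly K\"ahler 6-manifold of scalar curvature $30$, other than the round sphere, with the space of co-closed primitive $(1,1)$-forms satisfying $\Delta\phi=12\phi$. The main theorem of Moroianu and Semmelmann \cite{ms} computes this space in the homogeneous case: \emph{$\NK$ vanishes on $S^3\times S^3$ and on $\CP^3$, and on $F(1,2)$ it is $8$-dimensional and isomorphic to $\su_3$.} It is the starting point of the rigidity theorems of Foscolo \cite{fos} and Schwahn \cite{sch} for the flag manifold.

The proof in \cite{ms} uses curvature identities to pass from $\Delta$ to a Hermitian Laplace operator, and from there to the Casimir operator. The eigenforms are then counted without the condition $d^*\phi=0$. A long tensor calculation produces two families of eigenforms which are not co-closed, and subtracting their dimensions bounds $\dim\NK$ from above. A further calculation with the structure equations of $\U_3$ shows that the bound is attained on $F(1,2)$.

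Here we keep the idea of using the Casimir operator, but need none of these calculations. The Casimir operator is linked to $\Delta$ directly by Cartan's formula. The candidates for deformations are parametrized by equivariant endomorphisms $S$ of the isotropy algebra $\fk\subset\su_3$, and their co-differential is given by the $3\times3$ matrix
$$P_S=\sum_a S(h_a)\,h_a,\qquad \{h_a\}\ \text{an orthonormal basis of }\fk.$$
In all three cases the resulting equation says that $S$ is skew-symmetric. This gives rigidity, existence and an explicit formula at the same time.

Two of the tools are borrowed. Formula (\ref{homotopy}) below is the classical homotopy formula of Lie algebra cohomology \cite{ce}, which on symmetric spaces gives Kuga's lemma \cite[Ch.~II]{bw}. The method of testing co-closedness on Fourier coefficients was applied to these same spaces by Schwahn \cite{sch}, following Semmelmann and Weingart \cite{sw}. He treats smaller eigenvalues by explicit calculation, and takes the deformations of the flag manifold from \cite{ms}.

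Section 2 collects the background, including the result of \cite{mns}. No statement from \cite{ms} is assumed. Section 3 compares the Laplace and Casimir operators (Proposition \ref{laplace}), and Section 4 reduces the problem to the matrix $P_S$ (Proposition \ref{reduction}). The theorem is proved in Section 5 (Theorems \ref{t1}, \ref{t2} and \ref{t3}). Along the way we recover the other conclusion of \cite{ms}, that these spaces have no infinitesimal Einstein deformations besides the nearly K\"ahler ones (Corollary \ref{einstein}).

\section{Preliminaries}

\subsection{Nearly K\"ahler manifolds}
Let $(M^6,g,J)$ be a compact strict nearly K\"ahler manifold with $\scal=30$ and Levi-Civita connection $\nabla$. We identify vectors with 1-forms, and 2-forms with skew-symmetric endomorphisms by $\phi(Y,Z)=g(\phi Y,Z)$. The following facts are standard (see \cite{gray} and \cite[\S\S2, 4]{mns}). The forms $\omega=g(J\cdot,\cdot)$, $\Psi^+=\nabla\omega$ and $\Psi^-=*\Psi^+$ define an $\SU_3$ structure with $|\Psi^+|^2=4$ and
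\begin{equation}\label{structure}
d\omega=3\Psi^+,\qquad d\Psi^-=-2\omega^2.
\end{equation}
The irreducible $\SU_3$-summands of $\Lambda^2$ have dimensions $1$, $6$ and $8$. The last one is the space $\Lambda^{(1,1)}_0\cong\su_3$ of primitive $(1,1)$-forms, whose elements satisfy
\begin{equation}\label{algebra}
\phi\wedge\omega=-*\phi,\qquad \phi\wedge\Psi^\pm=0,\qquad \phi\wedge\omega^2=0.
\end{equation}
The 3-forms $\sigma$ with $\sigma\wedge\omega=0$ and $\sigma\wedge\Psi^\pm=0$ form an irreducible summand $\Lambda^3_{12}$ of dimension $12$.

Write $\Omega^{(1,1)}_0$ for the space of smooth sections of $\Lambda^{(1,1)}_0$, and set
$$E(\lambda)=\{\phi\in\Omega^{(1,1)}_0\ |\ d^*\phi=0,\ \Delta\phi=\lambda\phi\}.$$
This space is finite-dimensional, since $\Delta$ is elliptic.

\begin{theorem}[{\cite[\S4]{mns}}]\label{mns}
If $M$ is not the round sphere, the space $\NK$ of infinitesimal deformations of its nearly K\"ahler structure, modulo diffeomorphisms, is isomorphic to $E(12)$.
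\end{theorem}

\subsection{The homogeneous examples}
From now on $M=G/K$ is one of the three spaces in the table below, with base point $o=eK$. Let $B$ be the Killing form of $\fg$ and let $\fg=\fk\oplus\fp$ be the orthogonal decomposition. We denote the components of $X\in\fg$ by $X_\fk$ and $X_\fp$. The metric is induced by $\la\cdot,\cdot\ra=-\frac1cB$, where $c>0$ is chosen so that $\scal=30$. The almost complex structure comes from an automorphism of order $3$, so that
\begin{equation}\label{grading}
[\fp^{1,0},\fp^{1,0}]\subset\fp^{0,1},\qquad [\fp^{1,0},\fp^{0,1}]\subset\fk^\CM
\end{equation}
(see \cite{but}). The isotropy representation on $(\fp,J)\cong\CM^3$ is as follows.
$$
\begin{array}{c|c|c|c}
M&G&K&\text{image of $K$ in }\SU_3\\ \hline
S^3\times S^3&\SU_2\times\SU_2\times\SU_2&\text{diagonal }\SU_2&\SO_3\\
\CP^3&\SO_5&\U_2&\{\diag(u,\det u^{-1})\ |\ u\in\U_2\}\\
F(1,2)&\SU_3&T^2&\text{the diagonal matrices}
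\end{array}
$$
Indeed, in the first case $\fp^{1,0}$ consists of the triples $(X,\zeta X,\zeta^2X)$ with $X\in\su_2^\CM$ and $\zeta=e^{2\pi i/3}$. In the second it is $\CM^2\oplus(\Lambda^2\CM^2)^*$, and in the third it is spanned by the matrix units $E_{23},E_{31},E_{12}$. We use this representation to regard $\fk$ as a subalgebra of $\su_3=\su(\fp)$, so that $hY=[h,Y]$ for $h\in\fk$ and $Y\in\fp$. Throughout, $\{e_i\}$ and $\{h_a\}$ are orthonormal bases of $\fp$ and $\fk$ with respect to $\la\cdot,\cdot\ra$.

Let $X^*$ be the vector field on $M$ with flow $\exp(tX)$, and let $\nb$ be the canonical homogeneous connection \cite[Ch.~X, \S\S2--3]{kn}. For $X\in\fp$, parallel transport along $\exp(tX)o$ is given by the differential of $\exp(tX)$, and on tensor fields at $o$ one has
\begin{equation}\label{connections}
\nb_X=L_{X^*},\qquad \nabla_X=\nb_X+\tfrac12A_X,\qquad\text{where } A_XY=[X,Y]_\fp.
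\end{equation}
Here $A_X$ acts on tensors as a derivation. By (\ref{grading}), $A_X$ anti-commutes with $J$. Since $J$ is $G$-invariant, we get $\nabla_XJ=\frac12[A_X,J]=-JA_X$. The tensor $A=J\nabla J$ is therefore built from $J$ and $\Psi^+$. In particular \emph{$A$ is invariant under the whole group $\SU_3$}, and $\sum_{i,j}|A_{e_i}e_j|^2=6|\Psi^+|^2=24$.

The formula for the scalar curvature of a compact homogeneous space \cite[Cor.~7.39]{besse} now reads
$$30=-\tfrac14\sum_{i,j}|[e_i,e_j]_\fp|^2-\tfrac12\sum_iB(e_i,e_i)=-6+3c.$$
Hence $c=12$, which is the normalization found in \cite{ms}.

\section{The Casimir operator on forms}

The group $G$ acts on differential forms by push-forward, and $X\in\fg$ acts by $-L_{X^*}$. For an orthonormal basis $\{X_\mu\}$ of $\fg$, define
$$C=-\sum_\mu L_{X_\mu^*}L_{X_\mu^*},\qquad \db=-\sum_\mu X_\mu^*\ins L_{X_\mu^*}.$$
The operator $C$ is the Casimir operator of this action. Both $C$ and $\db$ are independent of the basis, so they commute with $G$. Since Lie derivatives commute with $d$, Cartan's formula gives
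\begin{equation}\label{homotopy}
C=d\,\db+\db\,d.
\end{equation}
Take the basis $\{e_i\}\cup\{h_a\}$. The fields $h_a^*$ vanish at $o$, so at this point
\begin{equation}\label{origin}
\db\alpha=-\sum_ie_i\ins L_{e_i^*}\alpha\stackrel{(\ref{connections})}{=}d^*\alpha+\tfrac12\sum_ie_i\ins(A_{e_i}\alpha).
\end{equation}

The two elementary observations in the next proof also appear in \cite[Lemma 4.2]{einst} and \cite[\S4]{mns}.

\begin{proposition}\label{laplace}
If $\phi\in\Omega^{(1,1)}_0$, then $\db\phi=d^*\phi$. If moreover $\phi$ is co-closed, then $\Delta\phi=C\phi$.
\end{proposition}

\begin{proof}
The last term of (\ref{origin}) is an $\SU_3$-equivariant linear map $\Lambda^p\to\Lambda^{p-1}$. By Schur's Lemma it vanishes on $\Lambda^{(1,1)}_0$ and on $\Lambda^3_{12}$, because in both cases every irreducible summand of the target has smaller dimension. So $\db=d^*$ on sections of these two bundles, at $o$ and hence everywhere by $G$-invariance.

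Suppose that $d^*\phi=0$. Differentiating the first two identities in (\ref{algebra}) and using (\ref{structure}), we obtain
$$d\phi\wedge\omega=-d*\phi-3\phi\wedge\Psi^+=0,\qquad d\phi\wedge\Psi^\pm=-\phi\wedge d\Psi^\pm=0.$$
Thus $d\phi$ is a section of $\Lambda^3_{12}$, and (\ref{homotopy}) yields $C\phi=\db d\phi=d^*d\phi=\Delta\phi$.
\end{proof}

\begin{lemma}\label{casimir}
The irreducible complex representations of $G$ with Casimir eigenvalue $12$ are exactly the complexified simple ideals of $\fg$. The eigenvalues $2$ and $6$ do not occur.
\end{lemma}

\begin{proof}
On the representation of highest weight $\gamma$ the Casimir operator acts by $\la\gamma,\gamma+2\rho\ra$, where $\rho$ is half the sum of the positive roots. For the scalar product $-\frac1{12}B$ this number is $12$ on each simple ideal, and in general it is given by the following table. The parameters are non-negative integers.
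$$
\begin{array}{c|c|c|c}
G&\gamma&\la\gamma,\gamma+2\rho\ra&\text{values}\le12\\ \hline
\SU_2^{\,3}&(a_1,a_2,a_3)&\frac32\sum_ja_j(a_j+2)&0,\ \frac92,\ 9,\ 12\\[2pt]
\SO_5&a\varepsilon_1+b\varepsilon_2,\ a\ge b&2\big(a(a+3)+b(b+1)\big)&0,\ 8,\ 12\\[2pt]
\SU_3&(k,l)&\frac43(k^2+kl+l^2+3k+3l)&0,\ \frac{16}3,\ 12
\end{array}
$$
In the first and third rows the parameters are the coefficients of the fundamental weights. The value $12$ is taken only at the permutations of $(2,0,0)$, at $a=b=1$, and at $k=l=1$, respectively. These are the highest weights of the simple ideals.
\end{proof}

The space $E(\lambda)$ is a finite-dimensional $G$-module on which $C=\lambda$, by Proposition \ref{laplace}. Hence $E(2)=E(6)=0$. The simple ideals $V\subset\fg$ are pairwise inequivalent and remain irreducible after complexification, so we also get
\begin{equation}\label{isotypic}
E(12)\cong\bigoplus_V\ V\otimes_\RM\Hom_G(V,E(12)).
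\end{equation}

\section{Co-closed eigenforms and the isotropy algebra}

Fix a simple ideal $V\subset\fg$. By Frobenius reciprocity, the $G$-equivariant linear maps $\Phi:V\to\Omega^{(1,1)}_0$ correspond bijectively to the $K$-equivariant linear maps $F:V\to\su_3$, through
\begin{equation}\label{frobenius}
\Phi(X)_{uo}=u_*\,F(\Ad_{u^{-1}}X),\qquad u\in G.
\end{equation}
We first determine these maps, and then compute the co-differential of $\Phi(X)$.

\begin{lemma}\label{maps}
Every $K$-equivariant map $F:V\to\su_3$ is of the form $F(X)=S(X_\fk)$ for a unique $S\in\End_K(\fk)$.
\end{lemma}

\begin{proof}
On $S^3\times S^3$ the projection $V\to\fk=\so_3$ is an isomorphism of $K$-modules. The complement $i\,\Sym^2_0\RM^3$ of $\so_3$ in $\su_3$ is irreducible of dimension $5$. So $F$ takes values in $\fk$, and the claim follows.

In the other two cases $V=\fg$. Some element of $K$ acts on $\fp\cong\CM^3$ as the scalar $\zeta=e^{2\pi i/3}$. It acts trivially on $\su_3$, so $F(\zeta Y-Y)=0$ for all $Y\in\fp$, that is, $F(\fp)=0$. The center of $K$ acts trivially on $\fk$, hence on $F(\fk)$. Its fixed space in $\su_3$ is exactly $\fk$, since its image consists of the matrices $\diag(z,z,z^{-2})$ in one case and of all diagonal matrices in $\SU_3$ in the other. Thus $F(\fk)\subset\fk$.
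\end{proof}

For $S\in\End_K(\fk)$, let $\Phi_S$ be the map given by (\ref{frobenius}) with $F(X)=S(X_\fk)$, and put
$$P_S=\sum_aS(h_a)\,h_a\in\End(\fp),$$
where the product is composition of endomorphisms of $\fp$.

\begin{proposition}\label{reduction}
For every $X\in V$ one has $(d^*\Phi_S(X))_o=-P_SX_\fp$. Consequently, $S\mapsto\Phi_S$ is an isomorphism
$$\{S\in\End_K(\fk)\ |\ P_SX_\fp=0\ \text{ for all }X\in V\}\ \longrightarrow\ \Hom_G(V,E(12)).$$
\end{proposition}

\begin{proof}
Equivariance gives $L_{Y^*}\Phi_S(X)=-\Phi_S([Y,X])$ for $Y\in\fg$. By Proposition \ref{laplace}, formula (\ref{origin}) and the invariance of the scalar product,
\begin{align*}
(d^*\Phi_S(X))_o&=\sum_iS([e_i,X]_\fk)\,e_i=\sum_{i,a}\la e_i,[X,h_a]\ra\,S(h_a)\,e_i\\
&=\sum_aS(h_a)\,[X,h_a]_\fp=-P_SX_\fp.
\end{align*}
By equivariance again, the forms $\Phi_S(X)$, $X\in V$, are all co-closed if and only if their co-differentials all vanish at $o$. In that case $\Delta\Phi_S(X)=C\Phi_S(X)=12\,\Phi_S(X)$ by Proposition \ref{laplace} and Lemma \ref{casimir}, so $\Phi_S$ takes values in $E(12)$. Lemma \ref{maps} shows that each element of $\Hom_G(V,E(12))$ arises from exactly one $S$.
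\end{proof}

\section{The infinitesimal deformations of the homogeneous examples}

By Theorem \ref{mns}, the decomposition (\ref{isotypic}) and Proposition \ref{reduction}, it remains to find the endomorphisms $S$ for which $P_S$ annihilates the projection of $V$ to $\fp$. When $\fg$ is simple, this is the equation $P_S=0$.

\subsection{The space $\NK$ on $S^3\times S^3$}
Since $\fk=\so_3$, Schur's Lemma gives $S=s\,\mathrm{id}$ with $s\in\RM$. Then $\la P_SY,Y\ra=-s\sum_a|h_aY|^2$ for $Y\in\fp$. Each of the three ideals $V$ has non-zero projection to $\fp$, and $\so_3$ annihilates no non-zero vector of $\CM^3$. So $s=0$, and we have proved:

\begin{theorem}\label{t1}
For the homogeneous nearly K\"ahler structure on $S^3\times S^3$ one has $\NK=0$.
\end{theorem}

\subsection{The space $\NK$ on $\CP^3$}
Here $\fk$ is the orthogonal sum of $\su_2$ and the line spanned by a unit vector $h_0$ proportional to $i\,\diag(1,1,-2)$. By Schur's Lemma, $S$ is a scalar $s$ on $\RM h_0$ and a scalar $t$ on $\su_2$. With an orthonormal basis $h_1,h_2,h_3$ of $\su_2$ we have
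$$P_S=s\,h_0^2+t\,(h_1^2+h_2^2+h_3^2).$$
The first square is a non-zero multiple of $\diag(1,1,4)$, and the bracket is a non-zero multiple of $\diag(1,1,0)$. So $P_S=0$ forces $s=t=0$.

\begin{theorem}\label{t2}
For the homogeneous nearly K\"ahler structure on $\CP^3$ one has $\NK=0$.
\end{theorem}

\subsection{The space $\NK$ on the flag manifold}
Now $\fk$ is an abelian plane and $S$ is an arbitrary endomorphism of it. An element $h=i\,\diag(t_1,t_2,t_3)$ of $\fk\subset\fg$ acts on $\fp\cong\CM^3$ by $i\,\diag(\lambda_1(h),\lambda_2(h),\lambda_3(h))$, where
$$\lambda_1=t_2-t_3,\qquad\lambda_2=t_3-t_1,\qquad\lambda_3=t_1-t_2.$$
Let $r_j=\sum_a\lambda_j(h_a)h_a$ be the vector dual to $\lambda_j$. The matrix $P_S$ is diagonal, with $j$-th entry
$$-\sum_a\lambda_j(Sh_a)\,\lambda_j(h_a)=-\lambda_j(Sr_j)=-\la Sr_j,r_j\ra.$$
A quadratic form on a plane which vanishes on three distinct lines is zero. Hence $P_S=0$ if and only if $S$ is skew-symmetric. The skew-symmetric endomorphisms of a plane form a line, so $E(12)\cong\fg=\su_3$.

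A generator $S$ of this line is defined by $\lambda_j(Sh)=t_j(h)$ for $j=1,2,3$. These equations are compatible because $\sum_j\lambda_j=\sum_jt_j=0$, and $\lambda_j(Sr_j)=t_j(r_j)=0$. Write $\omega=\omega_1+\omega_2+\omega_3$, where $\omega_j$ is the $G$-invariant area form of the $j$-th coordinate line of $\fp\cong\CM^3$. The 2-form corresponding to $Sh$ is $\sum_jt_j(h)\,\omega_j$, and (\ref{frobenius}) gives the following.

\begin{theorem}\label{t3}
On $F(1,2)=\SU_3/T^2$ the space $\NK$ has dimension $8$. An equivariant isomorphism $\su_3\to E(12)\cong\NK$ is given by
$$X\longmapsto v_1\omega_1+v_2\omega_2+v_3\omega_3,\qquad v_j(uT^2)=-i\,(u^{-1}Xu)_{jj}.$$
\end{theorem}

Up to a constant factor, these are the forms exhibited in \cite[\S6]{ms}.

\subsection{Einstein deformations and the sphere}
On a compact strict nearly K\"ahler 6-manifold with $\scal=30$, other than the round sphere, the space of infinitesimal Einstein deformations contains $\NK$ and is isomorphic to $E(2)\oplus E(6)\oplus E(12)$. This is \cite[Thm.~5.1]{einst}, with one step of the proof completed in \cite[\S3]{sch}. We saw in Section 3 that $E(2)=E(6)=0$ on our three spaces, and so we obtain:

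\begin{corollary}\label{einstein}
On the homogeneous nearly K\"ahler manifolds $S^3\times S^3$, $\CP^3$ and $F(1,2)$, the space of infinitesimal Einstein deformations coincides with $\NK$.
\end{corollary}

\begin{remark}
The same argument shows that $E(12)=0$ on the remaining homogeneous example $S^6=G_2/\SU_3$. The Casimir eigenvalues are $a^2+3ab+3b^2+5a+9b$ for integers $a,b\ge0$, and $12$ occurs only for the adjoint representation $(a,b)=(0,1)$. Since $\fk=\su_3$ and $K$ contains the scalar $\zeta$, Lemma \ref{maps} holds. Finally $S$ is a scalar, which must vanish as in \S5.1. Theorem \ref{mns} does not apply to the sphere, whose infinitesimal deformations form a $7$-dimensional space and leave the round metric unchanged \cite[\S5]{mns}.
\end{remark}

\end{document}
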